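\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DJo}{\mathcal{D}_J}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Non-cancellation of critical points in the semi-classical trace formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the semi-classical trace formula at critical levels. For $-h^2\Delta+V$ in dimension $n\leq 3$, with $V$ smooth and no condition on its critical set, we find the exact order in $h$ of the total contribution of the equilibria of any energy level. In particular, the spectrum determines every critical value of $V$. The formula for the order fails in dimension $4$, and from dimension $5$ on the contributions can cancel to any prescribed order. For general $h$-pseudo-differential operators, the critical values are not spectral invariants, and a totally degenerate critical point can contribute nothing at all.
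\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudo-differential operator on $\R^n$, with principal symbol $p$ and eigenvalues $\lambda_j(h)$ near an energy $E$. The semi-classical trace formula describes
\begin{equation}\label{gamma}
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big),\qquad h\to0,
\end{equation}
in terms of the points of $p^{-1}(E)$ fixed by the Hamiltonian flow $\Phi_t$ at a time $t\in\supp\hat\varphi$. For regular energies we refer to \cite{Gut,BB,HR,BU,PU}. If $\hat\varphi$ is supported in an interval of small positive times, the Weyl terms and the periodic orbits disappear and only the equilibria remain. Hence $\gamma=\cO(h^\infty)$ at every regular level. This article concerns the converse: does every critical level appear in (\ref{gamma}), and with which order?

The contribution of a non-degenerate critical manifold was computed by Brummelhuis, Paul and Uribe \cite{BPU} and by Khuat-Duy \cite{KhD}. Camus then studied an isolated, totally degenerate critical point of order $k$. He treated extrema in \cite{Cam1}, points of real principal type with $k\geq2n$ in \cite{Cam2}, and such points in all dimensions in \cite{Cam3}. Homogeneous extrema of a potential are the subject of \cite{Cam4,Cam5}.

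In \cite{Cam6,Cam7} these expansions are used to detect critical points from the spectrum. The inverse results there require a single critical point, of prescribed type, on the level. The obstacle, stated in both papers, is that several equilibria might compensate each other. It is suggested in \cite{Cam7} that information on eigenfunctions may be needed when the potential is not Morse or when a level carries several critical points. In dimension one, Colin de Verdi\`ere \cite{CdV} and V\~u Ng\d{o}c \cite{VN} recover the critical values under non-degeneracy assumptions.

We show that for Schr\"odinger operators in dimension $n\leq3$ the eigenvalues always suffice. The critical set may be infinite, and its points may be degenerate or flat. The order of $\gamma$ is that of the most degenerate equilibria, so no compensation can lower it. We also give sufficient conditions in higher dimension, and examples showing that both the dimension and the form $|\xi|^2+V(x)$ of the symbol matter.

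In this generality we cannot rely on an asymptotic expansion. Nor can we use the non-vanishing theorems for analytic oscillatory integrals \cite{Jed,Bar}, since in those the amplitude is free. We first reduce the phase to $-tV(x)$. An average over $h$ then produces a non-zero complex measure on the critical set, whose argument is constrained by the signature of the Hessian. This step adapts the classical positivity argument for the first pole of $\int|g|^{-\sigma}$, see \cite{AGV}. Finally, we interpret the dependence on $t$ as the Laplace transform of a probability density. The sign of the Hessian governs the support of this density, and this separates the equilibria that could otherwise cancel.

\section{Hypotheses and main results.}
Let $V\in C^\infty(\R^n)$ be real, and put $P_h=-h^2\Delta+V$ and $p(x,\xi)=|\xi|^2+V(x)$. We write $\hat\varphi(t)=\int e^{itu}\varphi(u)\,du$. For a compact interval $J$, let $\DJo$ be the Fr\'echet space of smooth functions supported in $J$. We assume:\medskip

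\noindent$(H_1)$ \textit{We have $E+\varepsilon<\liminf_{|x|\to\infty}V(x)$.}\medskip

\noindent$(H_2)$ \textit{We have $\hat\varphi\in\DJo$, where $J=[t_1,t_2]$ and $0<t_1<t_2<T_0$.}\medskip

\noindent Here $T_0>0$ is a constant depending on $V$ and $E+\varepsilon$, fixed in Sections 3 and 4. The interval $J$ is otherwise arbitrary. By $(H_1)$, the spectrum below $E+\varepsilon$ consists of $\cO(h^{-n})$ eigenvalues, and the set
\[
K=\{x\in\R^n : V(x)=E,\ \nabla V(x)=0\}
\]
is compact.

For $x\in K$, let $\nu_+(x)$ and $\nu_-(x)$ be the numbers of positive and negative eigenvalues of $V''(x)$, and let $r=r(x)=\nu_+(x)+\nu_-(x)$. By the Morse lemma with parameters, a neighborhood $U_x$ of $x$ has coordinates $(u,y)\in\R^r\times\R^{n-r}$, centered at $x$, in which
\begin{equation}\label{split}
V-E=Q(u)+g(y),\qquad Q(u)=\sum_{l\leq\nu_+}u_l^2-\sum_{l>\nu_+}u_l^2,\qquad g(y)=\cO(|y|^3).
\end{equation}
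We fix such a chart at each point of $K$; any choice will do. Put
\[
\theta(x)=\sup\{\sigma\geq0 : |g|^{-\sigma}\text{ is integrable near }0\},
\]
with the conventions $|g|^0=1$, and $\theta(x)=0$ if $r=n$. Note that $0\leq\theta(x)\leq(n-r)/3$. For a critical value $E$ we define
\[
r_E=\min_{x\in K}r(x),\qquad \alpha_E=\inf_{x\in K}\Big(\frac{r(x)}2+\theta(x)\Big),\qquad \beta_E=\frac n2-\alpha_E .
\]
\begin{remark}\rm
We have $\beta_E=0$ if all points of $K$ are non-degenerate, and $\beta_E\geq1/6$ otherwise. A non-degenerate critical manifold of dimension $d$ gives $d/2$, as in \cite{BPU}. A homogeneous extremum of degree $2k$ gives $n/2-n/(2k)$, as in \cite{Cam4,Cam5}. A flat critical point gives $n/2$.
\end{remark}

\begin{theorem}\label{main}
Let $n\leq3$ and assume $(H_1)$ and $(H_2)$. If $E$ is a regular value of $V$, then $\gamma(E,h,\varphi)=\cO(h^\infty)$. If $E$ is a critical value, then
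\begin{equation}\label{order}
\limsup_{h\to0}\frac{\log|\gamma(E,h,\varphi)|}{\log(1/h)}\leq\beta_E ,
\end{equation}
and equality holds for all $\hat\varphi$ in a dense $G_\delta$ subset of $\DJo$.
\end{theorem}

\begin{corollary}\label{inverse}
Let $n\leq 3$, and let $V,\tilde V$ be smooth potentials whose lower limits at infinity exceed $E_0$. Suppose that $\lambda_j(h)-\tilde\lambda_j(h)=\cO(h^{n+2})$, uniformly for the $j$ such that one of these eigenvalues is at most $E_0$. Then $V$ and $\tilde V$ have the same critical values below $E_0$, with the same exponents $\beta_E$. In particular, if one of them has only non-degenerate critical points below $E_0$, then so does the other.
\end{corollary}

In any dimension we have the following criterion.

\begin{theorem}\label{general}
Assume $(H_1)$ and $(H_2)$, with $n$ arbitrary. Let $E$ be a critical value such that
\begin{equation}\label{cond}
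\alpha_E<1+r_E/2 .
\end{equation}
If $\alpha_E<2$, or if $K$ is finite, then the conclusion of Theorem \ref{main} holds at $E$.
\end{theorem}
Condition (\ref{cond}) holds as soon as $\theta(x)<1$ at one point of minimal rank. This is automatic if the Hessians have corank at most $2$ on $K$. The next result shows that Theorem \ref{main} fails in every dimension $n\geq4$.

\begin{theorem}\label{compensation}
(i) For $n=4$ there is a potential satisfying $(H_1)$ at $E=0$, with $\alpha_0=\beta_0=1$ and $r_0=0$, such that $\gamma(0,h,\varphi)=\cO(h^{-1/2})$ under $(H_2)$.

(ii) For every $n\geq5$ and every $N$ there is a potential satisfying $(H_1)$ at $E=0$, with $K$ finite and non-empty, such that $\gamma(0,h,\varphi)=\cO(h^N)$ under $(H_2)$.
\end{theorem}

For more general symbols, even the exact spectrum does not determine the equilibria.

\begin{theorem}\label{pdo}
(i) There are two self-adjoint $h$-differential operators on $\R^3$, with proper polynomial principal symbols $p^{(0)},p^{(1)}\geq0$, that have the same eigenvalues and multiplicities for every $h>0$, and the following properties. The only critical value of $p^{(0)}$ is $0$, and all its energy surfaces are connected. The symbol $p^{(1)}$ has a local minimum at a positive level, and disconnected energy surfaces.

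(ii) There is a self-adjoint $h$-admissible operator on $\R^8$, with principal symbol $p$, such that $p^{-1}([-\varepsilon,\varepsilon])$ is compact and the origin is the only critical point of $p$ on $p^{-1}(0)$. Near the origin, $p$ is a homogeneous polynomial of degree $8$ with no other critical point. Yet $\gamma(0,h,\varphi)=\cO(h^\infty)$ under $(H_2)$, for some $T_0>0$.
\end{theorem}

\begin{remark}\rm
The operator in (ii) satisfies the hypotheses $(H_1)$ to $(H_4)$ of \cite{Cam2}, with $k=8<2n$. For Schr\"odinger operators in dimension $n\geq4$, we do not know whether $\gamma=\cO(h^\infty)$ can occur at a critical level. The potential in Theorem \ref{compensation}(ii) depends on $N$.
\end{remark}

\section{Oscillatory representation.}
We take $E=0$. By Agmon estimates \cite[Ch.~6]{DS}, truncating $V$ above a level between $\varepsilon$ and $\liminf V$ changes the eigenvalues in (\ref{gamma}) by $\cO(h^\infty)$. So we may assume that $V$ and all its derivatives are bounded.

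Let $\Theta\in C_0^\infty(]-\varepsilon,\varepsilon[)$ be non-negative and equal to $1$ near $0$. Since $\varphi$ decreases rapidly, Fourier inversion gives
\begin{equation}\label{trace}
\gamma(0,h,\varphi)=\frac1{2\pi}\int\hat\varphi(t)\Tr\big(e^{-itP_h/h}\Theta(P_h)\big)\,dt+\cO(h^\infty).
\end{equation}
Here and below, remainders are uniform for $\hat\varphi$ in bounded subsets of $\DJo$. By the functional calculus, $\Theta(P_h)$ is an $h$-pseudo-differential operator with principal symbol $\Theta(p)$. Modulo $\cO(h^\infty)$, its full symbol has compact support and equals $1$ near $p^{-1}(0)$.

There is $T_0>0$, depending only on $\sup\|V''\|$, such that the problem
\[
\partial_tS+p(x,\partial_xS)=0,\qquad S(0,x,\xi)=\langle x,\xi\rangle
\]
has a global smooth solution for $|t|\leq T_0$. This solution satisfies
\begin{equation}\label{gen}
\Phi_t(\partial_\xi S,\xi)=(x,\partial_xS).
\end{equation}
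We use the standard parametrix, see \cite{HR}, \cite{Rob} or \cite[Ch.~10]{DS}.

\begin{proposition}\label{fio}
Let $C_h$ be an $h$-pseudo-differential operator with compactly supported symbol $c\sim\sum h^jc_j$. Uniformly for $|t|\leq T_0$,
\[
\Tr\big(e^{-itP_h/h}C_h\big)=(2\pi h)^{-n}\int e^{\frac ih(S(t,x,\xi)-\langle x,\xi\rangle)}a(t,x,\xi,h)\,dx\,d\xi+\cO(h^\infty).
\]
The amplitude $a\sim\sum h^ja_j$ has compact support in $(x,\xi)$. The $a_j$ solve the transport equations along $\Phi_t$, and $a_0=c_0(\partial_\xi S,\xi)\,(\det\partial_x\partial_\xi S)^{1/2}$.
\end{proposition}

\section{Classical dynamics near the equilibria.}
This section only uses that $V$ is smooth and $V''$ is bounded. Put $z=(x,\xi)$ and $H_p=(\partial_\xi p,-\partial_xp)$. Define the smooth function $q_t(z)$ by $S=\langle x,\xi\rangle-tq_t(z)$, so that $q_0=p$.

\begin{lemma}\label{dyn}
After decreasing $T_0$, there are smooth matrices $M_t(z)$ and $B_t(z)$, with $M_t$, $M_t^{-1}$ and $B_t$ bounded for $|t|\leq T_0$, such that
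\[
\nabla q_t=M_t\nabla p,\qquad \partial_tq_t=\langle B_t\nabla p,\nabla p\rangle .
\]
At a critical point $z_0$ of $p$, both matrices are continuous functions of $(t,p''(z_0))$ alone.
\end{lemma}
\pf Let $\Pi(x,\xi)=(x,0)$ and $w=(\partial_\xi S,\xi)=z-t\Pi H_{q_t}(z)$. Eq.~(\ref{gen}) reads
\begin{equation}\label{mid}
\Phi_t(w)-w=tH_{q_t}(z).
\end{equation}
Since $H_p(\Phi_sw)=d\Phi_s(w)H_p(w)$, the left side equals $tN H_p(w)$, where $N=\int_0^1d\Phi_{st}(w)\,ds$. By Taylor's formula,
\[
H_p(w)=H_p(z)-tN'\Pi H_{q_t}(z),\qquad N'=\int_0^1dH_p(z+s(w-z))\,ds .
\]
Therefore $(\mathrm{Id}+tNN'\Pi)H_{q_t}=NH_p$. As $N=\mathrm{Id}+\cO(t)$ and $N'$ is bounded, we get the first identity, with $M_t=\mathrm{Id}+\cO(t)$.

The Hamilton--Jacobi equation gives
\[
\partial_t\big(t(q_t-p)\big)=-t\langle\partial_\xi p,\partial_xq_t\rangle+t^2|\partial_xq_t|^2=t\langle B'_t\nabla p,\nabla p\rangle ,
\]
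where the entries of $B'_t$ are polynomials in $t$ and the entries of $M_t$. Integrating, we find $q_t-p=t\int_0^1s\langle B'_{st}\nabla p,\nabla p\rangle\,ds$. The second identity follows, with $B_t=B'_t-\int_0^1sB'_{st}\,ds$.

At a critical point we have $w=z_0$. So $N$ and $N'$ are continuous functions of $(t,p''(z_0))$, and the same holds for $M_t$ and $B_t$. \qed

\begin{remark}\rm
By (\ref{mid}) and the first identity, no orbit other than an equilibrium has a period in $]0,T_0]$. In \cite{Cam2,Cam6} such a bound is deduced from Yorke's theorem \cite{Yor}.
\end{remark}

\section{Normal form of the phase function.}
Let $\mu_1(x),\dots,\mu_n(x)$ be the eigenvalues of $\frac12V''(x)$. We decrease $T_0$ so that $T_0^2\sup|\mu_j|<\pi^2$, and we put
\[
F(w)=\frac{\sqrt w}{\sin\sqrt w}=\prod_{k\geq1}\Big(1-\frac{w}{\pi^2k^2}\Big)^{-1}.
\]

\begin{proposition}\label{normal}
Let $C_h$ be as in Proposition \ref{fio}. Uniformly for $t\in J$,
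\begin{equation}\label{nf}
\Tr\big(e^{-itP_h/h}C_h\big)=(4\pi iht)^{-n/2}\int e^{-itV(x)/h}A(t,x,h)\,dx+\cO(h^\infty),
\end{equation}
where $A\sim\sum h^jA_j$ is smooth and compactly supported in $x$. If $c_0\geq0$, then $A_0\geq0$. At a critical point $x_0$ of $V$,
\begin{equation}\label{A0}
A_0(t,x_0)=c_0(x_0,0)\prod_{j=1}^nF\big(t^2\mu_j(x_0)\big).
\end{equation}
The germs of the $A_j(t,\cdot)$ at $x_0$ depend only on the germs of $V$ at $x_0$ and of the $c_j$ at $(x_0,0)$. If $V$ depends smoothly on a parameter, so do the $A_j$.
\end{proposition}
\pf We use the path method of Moser \cite{Mos}, as in Tougeron's lemma \cite{Tou}. The vector field $X_t=-(M_t^{T})^{-1}B_t\nabla p$ has at most linear growth, and $\partial_tq_t+dq_t(X_t)=0$ by Lemma \ref{dyn}. Its flow $\Psi_t$ is thus a diffeomorphism of $\R^{2n}$ that fixes the critical points and satisfies $q_t\circ\Psi_t=p$.

In Proposition \ref{fio} we change variables by $\Psi_t$. The phase becomes $-t(|\xi|^2+V(x))$, and stationary phase in $\xi$ gives (\ref{nf}) with
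\[
A_0(t,x)=a_0(t,\Psi_t(x,0))\det d\Psi_t(x,0).
\]
This proves the assertion on the sign. Every step is smooth in parameters. Near $z_0=(x_0,0)$, every step involves only trajectories that stay near $z_0$, which proves the assertion on germs.

It remains to compute $D=(\det\partial_x\partial_\xi S)^{1/2}\det d\Psi_t>0$ at $z_0$. By Lemma \ref{dyn} and (\ref{gen}), $D$ is a continuous function of $(t,V''(x_0))$ alone. So we may assume that $V''(x_0)$ is invertible. Differentiating (\ref{mid}) once and $q_t\circ\Psi_t=p$ twice at $z_0$, we obtain
\[
\det(d\Phi_t-\mathrm{Id})\det\partial_x\partial_\xi S=t^{2n}\det q_t'',\qquad (\det d\Psi_t)^2\det q_t''=\det p''.
\]
Hence
\[
D^2=\frac{t^{2n}\det p''}{\det(d\Phi_t-\mathrm{Id})}=\prod_j\frac{4t^2\mu_j}{4\sin^2(t\sqrt{\mu_j})},
\]
which is (\ref{A0}). \qed

We now prove three lemmas on integrals with phase $V$. The first gives the upper bound.

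\begin{lemma}\label{upper}
Let $a(t,x)$ range over a bounded set of smooth functions supported in $J\times L$, with $L$ compact. Then $\iint e^{-i\lambda tV(x)}a\,dt\,dx$ is $\cO(\lambda^{-\infty})$ if $L\cap K=\emptyset$. In general it is $\cO(\lambda^{-\sigma})$ for each $\sigma<\alpha_E$.
\end{lemma}
\pf Where $V\neq0$ we integrate by parts in $t$, and where $\nabla V\neq0$ we integrate by parts in $x$. This proves the first assertion. For the second, a partition of unity lets us assume that $L$ is a small neighborhood of a point $x\in K$.

In the coordinates (\ref{split}), stationary phase in $u$ turns the integral into
\[
\lambda^{-r/2}\iint e^{-i\lambda tg(y)}b(t,y,\lambda)\,dt\,dy .
\]
Here $b$ has fixed compact support, and its derivatives in $(t,y)$ are bounded uniformly for $\lambda\geq1$. Integrations by parts in $t$ give the bound $C_N\lambda^{-r/2}\int_{|y|<\eta}(1+\lambda|g|)^{-N}dy$, with $\eta$ small. This suffices if $\sigma\leq r/2$. Otherwise $0<\sigma-r/2<\theta(x)$, and we use $(1+\lambda|g|)^{-N}\leq(\lambda|g|)^{r/2-\sigma}$. \qed

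Let $U=\bigcup_{x\in K}U_x$. For $s>0$, $\delta>0$ and $f\in C_0^\infty(U)$, put
\[
\Lambda^s_\delta(f)=\int_1^\infty\lambda^{s-1}e^{-\delta\lambda}\int e^{-i\lambda V(x)}f(x)\,dx\,d\lambda .
\]
To each $x\in K$ we attach the sector
\begin{equation}\label{sector}
\mathcal C(x)=\{0\}\cup\Big\{\varrho e^{i\vartheta} : \varrho>0,\ -\frac\pi2\big(s-\nu_-(x)\big)\leq\vartheta\leq\frac\pi2\big(s-\nu_+(x)\big)\Big\}.
\end{equation}
It is $\{0\}$ if $r(x)>2s$. Otherwise its axis has argument $-\pi(\nu_+-\nu_-)/4$ and its opening is $\pi(s-r(x)/2)$.

\begin{lemma}\label{measure}
Let $\alpha_E<s<1+r_E/2$, with $2s\notin\mathbb Z$. There are sequences $\delta_k\to0$ and $m_k\to\infty$, and a non-zero complex measure $\rho$ on $K$, such that
\[
m_k^{-1}\Lambda^s_{\delta_k}(f)\to\int f\,d\rho\quad\text{for all }f\in C_0^\infty(U).
\]
For each $x\in K$, the measure $\rho$ maps the Borel subsets of $U_x$ into $\mathcal C(x)$.
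\end{lemma}
\pf Let $f\in C_0^\infty(U_x)$ and $\sigma=s-r(x)/2$, so that $\sigma<1$ and $\sigma\neq0$. Stationary phase in $u$ gives
\[
\int e^{-i\lambda V}f\,dx=\lambda^{-r/2}e^{-\frac{i\pi}4(\nu_+-\nu_-)}\int e^{-i\lambda g(y)}\tilde f(y)\,dy+\cO(\lambda^{-r/2-1}).
\]
Here $\tilde f(y)$ is $f(0,y)$ times a fixed positive smooth function. If $r=n$, the integral in $y$ is evaluation at a point, and $g=0$. Since $\sigma<1$, the remainder is integrable against $\lambda^{s-1}$. Hence $\Lambda_\delta^s(f)=\cO(1)$ as $\delta\to0$ if $\sigma<0$. If $\sigma>0$, we get
\begin{equation}\label{local}
\Lambda^s_\delta(f)=\Gamma(\sigma)\,e^{-\frac{i\pi}4(\nu_+-\nu_-)}\int(\delta+ig(y))^{-\sigma}\tilde f(y)\,dy+\cO(1).
\end{equation}
Note that $|\arg(\delta+ig)^{-\sigma}|\leq\pi\sigma/2<\pi/2$. We draw three consequences.

(a) If $f\geq0$, then $\Lambda^s_\delta(f)$ stays at bounded distance from $\mathcal C(x)$.

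(b) If $f\geq0$ and $\sigma>0$, the modulus of the integral in (\ref{local}) is at least $\cos(\pi\sigma/2)\int|\delta+ig|^{-\sigma}\tilde f\,dy$.

(c) If $f$ vanishes near $K$, then $\Lambda^s_\delta(f)=\cO(1)$. Indeed, $g$ and $dg$ do not vanish together on $\supp\tilde f$, so $|g|^{-\sigma}$ is integrable there. By a partition of unity, (c) extends to $f\in C_0^\infty(U)$.

Choose $x_1\in K$ with $r(x_1)/2+\theta(x_1)<s$. Choose further points $x_2,\dots,x_d\in K$ and non-negative functions $\chi_l\in C_0^\infty(U_{x_l})$ such that $\sum\chi_l=1$ near $K$ and $\chi_1(x_1)>0$. Put
\[
m(\delta)=\sum_l|\Lambda_\delta^s(\chi_l)| .
\]
At $x_1$ we have $\sigma>\theta(x_1)$. So (b) and monotone convergence give $m(\delta)\to\infty$.

By (\ref{local}) and (b), $\Lambda_\delta^s(\chi_lf)=\int f\,d\rho_{l,\delta}+\cO(1)$ for each smooth $f$. Here $\rho_{l,\delta}$ is a measure on $\supp\chi_l$ of total variation $\cO(m(\delta))$. Along a sequence $\delta_k\to0$, the measures $m(\delta_k)^{-1}\sum_l\rho_{l,\delta_k}$ converge weakly to a measure $\rho$.

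By (c) we get the stated limit, with $m_k=m(\delta_k)$, and $\rho$ is supported in $K$. We have $\sum_l|\int\chi_l\,d\rho|=1$, so $\rho\neq0$. Finally, (a) shows that $\int f\,d\rho\in\mathcal C(x)$ for every non-negative $f\in C_0^\infty(U_x)$. Since $\mathcal C(x)$ is closed, this extends to Borel sets. \qed

The last lemma handles the only case in dimension $n\le 3$ where (\ref{cond}) fails.

\begin{lemma}\label{cubic}
Let $n=3$ and $V(x)=C(x)+\cO(|x|^4)$, where $C$ is a non-zero cubic form. For every ball $\mathcal B$ centered at $0$ there is $c>0$ such that, for small $\delta$,
\[
\operatorname{vol}\{x\in\mathcal B : |V(x)|\leq\delta\}\geq c\,\delta\log(1/\delta).
\]
\end{lemma}
\pf The form $C$ changes sign. So there is a thin closed cylinder $\mathcal T$, not containing $0$, such that $C>0$ on one end and $C<0$ on the other. The functions $V_\varrho(x)=\varrho^{-3}V(\varrho x)$ converge to $C$ in $C^1(\mathcal T)$ as $\varrho\to0$.

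On each segment parallel to the axis, $V_\varrho$ is uniformly Lipschitz and takes all values in a fixed interval $[-\eta_0,\eta_0]$. Hence $\operatorname{vol}\{x\in\mathcal T:|V_\varrho|\leq\eta\}\geq c\eta$ for $\eta\leq\eta_0$ and $\varrho\leq\varrho_0$. After scaling,
\[
\operatorname{vol}\{x\in\varrho\mathcal T:|V|\leq\delta\}\geq c\delta\quad\text{whenever }\delta\leq\eta_0\varrho^3 .
\]
For $R$ large, the cylinders $R^{-k}\mathcal T$ are disjoint. At least $c'\log(1/\delta)$ of them lie in $\mathcal B$ and satisfy these conditions. \qed

\section{Proof of the main results.}
\textbf{Separation of the equilibria.}

\begin{lemma}\label{key}
Let $0<s<1+r_E/2$, and suppose that $s<2$ or that $K$ is finite. Let $\rho$ be a complex measure on $K$ that maps the Borel subsets of each $U_x$ into $\mathcal C(x)$. If
\[
G(\tau)=\int_K\prod_{j=1}^nF(\tau\mu_j(x))\,d\rho(x)
\]
vanishes at $\tau=t^2$ for all $t\in J$, then $\rho=0$.
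\end{lemma}
\pf The function $G$ is holomorphic in the strip $|\re\tau|<T_0^2$, so it vanishes there. We use repeatedly the following fact. Suppose that, on a Borel set $K'$, the measure $\rho$ takes its values in a closed sector of opening less than $\pi$. If $\int_{K'}f\,d\rho=0$ for a bounded function $f>0$, then $\rho$ vanishes on $K'$.\medskip

\noindent\textit{Case of $r_E=0$.} Then $s<1$, and every $\mathcal C(x)$ lies in the sector $|\arg|\leq\pi s/2$. Since $\rho(K)=G(0)=0$, we get $\rho=0$.\medskip

\noindent\textit{Case of $r_E\geq1$ and $s<2$.} Let $e_1,e_2,\dots$ be independent exponential random variables of mean $1$, and let $X=\sum_ke_k/(\pi k)^2$. The product formula shows that $F(w)=\mathbb E\,e^{wX}$ for $\re w<\pi^2$. This law is classical, see \cite{BPY}. With independent copies $X_j$ of $X$, put
\[
Y_x=\sum_j\mu_j(x)X_j .
\]
The characteristic function of $Y_x$ is $\prod_jF(i\tau\mu_j(x))$. It is $\cO((1+|\tau|)^{-2})$ uniformly on $K$, because $\max_j|\mu_j(x)|$ is bounded below on $K$. Thus $Y_x$ has a density $k_x(y)$, bounded and continuous in $(x,y)$. Fourier inversion of $G(i\tau)=0$ gives
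\begin{equation}\label{dens}
\int_Kk_x(y)\,d\rho(x)=0\quad\text{for all }y\in\R .
\end{equation}
Split $K$ into the sets $K_+$, $K_-$ and $K_0$ where $V''$ is respectively positive semi-definite, negative semi-definite and indefinite.

For $x\in K_\pm$, the density $k_x$ is supported in the half-line $\pm y\geq0$. By continuity, $k_x(0)=0$. For $x\in K_0$, we have $Y_x=Y^+-Y^-$, where $Y^+$ and $Y^-$ are independent and non-negative. Each of them contains an independent exponential summand, so their densities $k^\pm$ are positive for large arguments. Hence $k_x(0)=\int k^+k^-\,dy>0$.

For $x\in K_0$ we have $\nu_\pm(x)\geq1$. By (\ref{sector}), $\mathcal C(x)$ then lies in the sector $|\arg|\leq\pi(s-1)/2$, whose opening is less than $\pi$. Eq.~(\ref{dens}) at $y=0$ therefore shows that $\rho$ vanishes on $K_0$.

Integrating (\ref{dens}) over $y>0$ now gives $\rho(K_+)=0$. For $x\in K_+$ we have $\nu_+(x)\geq r_E$. So $\mathcal C(x)$ lies in the sector $-\pi s/2\leq\arg\leq\pi(s-r_E)/2$, whose opening is $\pi(s-r_E/2)<\pi$. Hence $\rho$ vanishes on $K_+$. The same argument with $y<0$ applies to $K_-$.\medskip

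\noindent\textit{Case of $K$ finite.} For $\mu_j(x)\neq0$, let $\zeta_j(x)=|\mu_j(x)|^{1/2}e^{\pm i\pi/4}$, where the sign is that of $\mu_j(x)$. Then $F(-iv^2\mu_j)=v\zeta_j/\sinh(v\zeta_j)$. Put
\[
\Omega_x=\sum_{\mu_j\neq0}\zeta_j(x),\qquad c_x=\rho(\{x\})\prod_{\mu_j\neq0}2\zeta_j(x).
\]
The argument of the product is opposite to that of the axis of $\mathcal C(x)$. So either $c_x=0$ or $\re c_x>0$. As $v\to+\infty$,
\[
0=G(-iv^2)=\sum_{x\in K}c_x\,v^{r(x)}e^{-v\Omega_x}(1+o(1)).
\]
Suppose that some $c_x$ is non-zero. Among such $x$, keep those with $\re\Omega_x$ minimal, and among these keep those with $r(x)$ maximal. The resulting trigonometric sum $\sum c_xe^{-iv\operatorname{Im}\Omega_x}$ tends to $0$. So the total coefficient of each frequency vanishes, which contradicts $\re c_x>0$. \qed

\noindent\textbf{Proof of Theorems \ref{main} and \ref{general}.}
Apply Proposition \ref{normal} to $C_h=\Theta(P_h)$. Put $\lambda=1/h$ and $\psi(t)=(2\pi)^{-1}(4\pi it)^{-n/2}\hat\varphi(t)$. The map $\hat\varphi\mapsto\psi$ is an automorphism of $\DJo$. By (\ref{trace}),
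\begin{equation}\label{rep}
\gamma(0,h,\varphi)=\lambda^{n/2}\iint\psi(t)e^{-i\lambda tV(x)}A(t,x,1/\lambda)\,dt\,dx+\cO(\lambda^{-\infty}).
\end{equation}
Lemma \ref{upper} gives the statement on regular values and the inequality (\ref{order}), in any dimension.

For the equality, fix a rational $b<\beta_E$ and consider the linear forms $\hat\varphi\mapsto h^b\gamma(0,h,\varphi)$ for small $h$. We show that they are not equicontinuous on $\DJo$. By the Banach--Steinhaus theorem they are then unbounded at each point of a dense $G_\delta$ set. Intersecting these sets over $b$ completes the proof.

Suppose that the forms are equicontinuous. Choose $s'$ with
\[
\alpha_E<s'<\min(n/2-b,\ \alpha_E+1).
\]
Let $\chi\in C_0^\infty(U)$ be non-negative and equal to $1$ near $K$. By Lemma \ref{upper}, replacing $A$ by $\chi A_0$ changes the integral in (\ref{rep}) by $\cO(\lambda^{-s'})$. Therefore
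\begin{equation}\label{small}
\iint\psi(t)e^{-i\lambda tV(x)}\chi(x)A_0(t,x)\,dt\,dx=\cO(\lambda^{-s'}),
\end{equation}
uniformly for $\psi$ in bounded subsets of $\DJo$.

Fix $\psi\in\DJo$ and $0<s<s'$. Since $t_1>0$, the functions $t^se^{-\delta\lambda t}\psi(t)$ stay bounded in $\DJo$ for all $\delta,\lambda>0$. We insert them in (\ref{small}), multiply by $\lambda^{s-1}$ and integrate over $\lambda\geq1$. The substitution $\lambda t\mapsto\lambda$ moves the lower limit of integration, at a cost $\cO(1)$. We obtain, as $\delta\to0$,
\begin{equation}\label{bounded}
\Lambda^s_\delta(f_\psi)=\cO(1),\qquad f_\psi(x)=\chi(x)\int\psi(t)A_0(t,x)\,dt .
\end{equation}

Assume the hypotheses of Theorem \ref{general}. Take $s$ with $2s\notin\mathbb Z$ and $\alpha_E<s<\min(s',1+r_E/2)$, and with $s<2$ if $\alpha_E<2$. Let $\rho\neq0$ be the measure of Lemma \ref{measure}. By (\ref{bounded}), $\int f_\psi\,d\rho=0$ for every $\psi\in\DJo$. By (\ref{A0}), this means that $G(t^2)=0$ on $J$. Lemma \ref{key} gives $\rho=0$, a contradiction. This proves Theorem \ref{general}.

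Now let $n\leq3$. Then $\alpha_E\leq3/2<2$. At a point of minimal rank we have $\theta\leq(n-r_E)/3$, so (\ref{cond}) holds unless $n=3$, $r_E=0$ and $\alpha_E=1$.

In this last case, let $x_0\in K$ satisfy $V''(x_0)=0$. The cubic part of $V$ at $x_0$ is non-zero, since otherwise $\theta(x_0)\leq3/4$. We use (\ref{bounded}) with $s=1$ and a non-zero $\psi\geq0$. Then $f_\psi\geq0$ and $f_\psi(x_0)>0$. For a small ball $\mathcal B$ centered at $x_0$,
\[
\re\Lambda^1_\delta(f_\psi)+\cO(1)=\int\frac{\delta}{\delta^2+V^2}f_\psi\,dx\geq\frac c\delta\operatorname{vol}\{x\in\mathcal B:|V|\leq\delta\}.
\]
The right side tends to infinity by Lemma \ref{cubic}. This contradicts (\ref{bounded}) and proves Theorem \ref{main}. \qed

\noindent\textbf{Proof of Corollary \ref{inverse}.}
Fix $E<E_0$, and choose $\varepsilon$ and $J$ suitable for both potentials, with $E+\varepsilon<E_0$. The two sums (\ref{gamma}) have $\cO(h^{-n})$ terms, so they differ by $\cO(h)$. Since $\beta_E\geq0$ at a critical value, Theorem \ref{main} gives the result. \qed

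\noindent\textbf{Compensation between quartic critical points.}
For $\kappa\in(\R\setminus\{0\})^n$, put $V_\kappa(x)=\sum\kappa_lx_l^4$. Take a potential $V$ as in Section 3 that equals $V_\kappa$ near $0$. Take a symbol $c$ equal to $1$ near $(0,0)$, whose support contains no other critical point of $p$. Put
\[
Z_\kappa(t,h)=\Tr(e^{-itP_h/h}C_h).
\]
By Proposition \ref{normal} and non-stationary phase, $Z_\kappa$ is independent of these choices modulo $\cO(h^\infty)$, for small $t>0$. By cutting off close to $0$, we can make $\sup\|V''\|$ as small as we like.

\begin{lemma}\label{quartic}
There are constants $f_j$, with $f_0\neq0$, such that uniformly for $t\in J$,
\[
Z_\kappa(t,h)\sim\sum_{j\geq0}v_j(\kappa)(t^3h)^{\frac{2j-n}4},\qquad v_j(\kappa)=\sum_{j_1+\dots+j_n=j}\ \prod_{l=1}^nf_{j_l}(i\kappa_l)^{\frac{2j_l-1}4}.
\]
The powers are taken with the principal branch.
\end{lemma}
\pf We may choose $V$ to be a sum, and $c$ a product, of functions of the separate variables. The trace then factors, so we can assume $n=1$.

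Take $V=\kappa W$, where $W$ is fixed and equals $x^4$ near $0$. The $A_j$ are then smooth in $\kappa$, including at $\kappa=0$. For $\kappa\neq0$ we insert in (\ref{nf}) the classical expansion
\[
\int e^{-i\lambda\kappa x^4}f(x)\,dx\sim\frac12\sum_{m\geq0}\frac{f^{(2m)}(0)}{(2m)!}\,\Gamma\Big(\frac{2m+1}4\Big)(i\lambda\kappa)^{-\frac{2m+1}4}.
\]
The amplitude $h^lA_l$ and the index $m$ contribute to the power $h^{(2j-1)/4}$ with $j=2l+m$. Hence
\[
Z_\kappa\sim\sum_jh^{\frac{2j-1}4}(i\kappa)^{-\frac{2j+1}4}e_j(t,\kappa),
\]
where each $e_j$ is smooth across $\kappa=0$, and $e_0\neq0$.

Near $0$ we have $tP_h/h=-th\,\partial_x^2+(t\kappa/h)x^4$. A dilation of $x$ transforms this operator into the one with parameters $(t',\kappa',h')$ whenever $\kappa't'^3h'=\kappa t^3h$. The ratio of the dilation does not depend on $h$. So the dilation preserves the class of choices used to define $Z_\kappa$, and $Z_\kappa(t,h)=Z_{\kappa'}(t',h')+\cO(h^\infty)$.

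It follows that $e_j=C_j^\pm t^{3(2j-1)/4}\kappa^j$ for $\pm\kappa>0$. Smoothness at $\kappa=0$ forces $C_j^+=C_j^-$, which proves the lemma. \qed

\noindent\textit{Proof of Theorem \ref{compensation}.}
Any finite list $\kappa^1,\dots,\kappa^d$ can be realized on one level, as follows. Let $V_0$ be smooth, equal to $V_{\kappa^l}(x-x^l)$ on disjoint balls $B(x^l,2)$, and equal to $1$ outside a compact set. Let $\chi\geq0$ be smooth, constant outside a compact set, and vanishing exactly on the closed unit balls centered at the $x^l$. By Sard's theorem, $-V_0/\chi$ has a regular value $\eta>0$ on $\{\chi>0\}$. Then $V=V_0+\eta\chi$ satisfies $(H_1)$, and $K=\{x^1,\dots,x^d\}$. By (\ref{trace}), Proposition \ref{normal} and Lemma \ref{upper},
\[
\gamma(0,h,\varphi)=\frac1{2\pi}\int\hat\varphi(t)\sum_lZ_{\kappa^l}(t,h)\,dt+\cO(h^\infty).
\]

For $n=4$, take $\kappa=\pm(1,1,1,1)$. Both points have $r=0$ and $\theta=1$. The leading coefficients $v_0=f_0^4(\pm i)^{-1}$ cancel, and the next term is $\cO(h^{-1/2})$. This proves (i).

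For $n=5$, fix $L$ and put $v(\kappa)=(v_0(\kappa),\dots,v_L(\kappa))\in\mathbb C^{L+1}$. Let $\mathcal S$ be the set of non-empty finite sums of such vectors, and let $\mathcal W$ be its real span. It suffices to prove that $0\in\mathcal S$, since $L$ is arbitrary.

First, the convex cone generated by $\mathcal S$ is $\mathcal W$. If not, some function $\re\sum_ja_jv_j(\kappa)$ is non-negative and not identically zero. The sum $\sum a_jv_j$ is a finite combination of the monomials $\prod_l(i\kappa_l)^{(2j_l-1)/4}$. Its lexicographically largest term dominates when $|\kappa_1|\gg\dots\gg|\kappa_5|\gg1$. Changing the sign of one $\kappa_l$ multiplies this term by a primitive eighth root of unity.

No proper non-empty subset of $\mathbb Z/8\mathbb Z$ is invariant under translation by a generator. So each of the five signs adds at least one new direction, until all eight are reached. The dominant term thus takes at least six of eight equally spaced directions. A closed half-plane contains at most five of them, and we have a contradiction.

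Second, $\mathcal S$ contains a non-empty open subset $O$ of $\mathcal W$. Indeed, $v_j(\varrho\kappa)=\varrho^{(2j-5)/4}v_j(\kappa)$ for $\varrho>0$, and no exponent is zero. A real linear form that is constant along all the curves $\varrho\mapsto v(\varrho\kappa)$ therefore vanishes on $\mathcal W$. So the tangent vectors of these curves span $\mathcal W$. We apply the inverse function theorem to a sum of $\dim\mathcal W$ such curves.

Now take $w\in O$ and write $-w=\sum a_lv(\kappa^l)$ with $a_l>0$. Changing $w$ slightly within $O$, we may assume that the $a_l$ are rational. Clearing denominators gives $0\in\mathcal S$.

For $n>5$, take the potential $V(x')+|x''|^2$, with $x'\in\R^5$. As in Lemma \ref{quartic}, the contribution of each point factors. The factor coming from $x''$ is the same for all points, and it is bounded by Proposition \ref{normal}. This proves (ii). \qed

\noindent\textbf{Functions of the harmonic actions.}
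Put $I_j=(x_j^2+\xi_j^2)/2$ and $\hat I_j=(x_j^2-h^2\partial_j^2)/2$. The operator $H(\hat I)$ has eigenvalues $H(h(m_1+\frac12),\dots,h(m_n+\frac12))$, where the $m_j\geq0$ are integers. A point of $\R^{2n}$ is critical for its principal symbol $H(I)$ exactly when $I_j\partial_jH=0$ for all $j$.\medskip

\noindent\textit{Proof of Theorem \ref{pdo}(i).}
Let $f(w)=1+8(w^2-1)^2$. For $k=0,1$ put
\[
p^{(k)}=w^2+(I_1+I_2)f(w),\qquad w=I_3+k(I_1-I_2).
\]
These symbols are proper, and we quantize them by replacing $I$ with $\hat I$. The eigenvalue of index $m$ depends only on $m_1+m_2$ and on $|m_3+\frac12+k(m_1-m_2)|$.

We cut the set of indices for $k=1$ in two and rearrange the pieces, in the spirit of a symplectic cut \cite{Ler}:
\[
m\mapsto m'=\begin{cases}(m_1,\,m_2,\,m_3+m_1-m_2)&\text{if }m_3+m_1-m_2\geq0,\\ (m_2,\,m_1,\,m_2-m_1-m_3-1)&\text{otherwise.}\end{cases}
\]
The first piece maps bijectively onto the indices with $m_3'\geq m_1'-m_2'$. The second maps bijectively onto those with $m_3'<m_1'-m_2'$. The eigenvalue of index $m$ for $k=1$ equals that of index $m'$ for $k=0$. So the two operators are isospectral.

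For $k=0$, the derivatives in $I_1$ and $I_2$ equal $f>0$. A critical point thus has $I_1=I_2=0$, and then $I_3=0$. So all positive levels of $p^{(0)}$ are diffeomorphic. The low ones are spheres, since $p^{(0)}$ increases along rays near the origin.

For $k=1$, we have $I_1+I_2\geq-w$. On the wall $w=-1/2$ this gives $p^{(1)}\geq\frac14+\frac12f(\frac12)=3$. On one side of the wall, $p^{(1)}$ vanishes at the origin. On the other side it is positive, and equals $2$ at $I=(0,1,0)$. Hence $p^{(1)}$ has a local minimum at a level in $]0,2]$, and its levels between $2$ and $3$ are disconnected. \qed

\noindent\textit{Proof of Theorem \ref{pdo}(ii).}
For $I\in\R^8$ put
\[
u=I_1^2+\dots+I_7^2,\qquad v=I_8^2,\qquad R=u^2-3uv+v^2 .
\]
The equations $u\partial_uR=v\partial_vR=0$ force $u=v=0$. So $R$ has no critical point other than the origin, whether it is viewed as a function of $I$ or of $(x,\xi)$. In $(x,\xi)$ it is homogeneous of degree $8$.

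Let $\omega$ be smooth, zero on $]-\infty,1]$, with $\omega'>0$ on $]1,\infty[$ and $\omega\to\infty$. Put $\tilde H=R+|I|^4\omega(|I|^2)$. At a point where $\tilde H=0$ and $|I|>1$, we have $I\cdot\nabla\tilde H=2|I|^6\omega'>0$. So the origin is the only critical point on the level $0$.

Let $H=\tau(\tilde H)$, where $\tau$ is smooth, non-decreasing, equal to the identity on $]-\infty,1]$ and constant on $[2,\infty[$. Then $H$ is constant outside a compact set. By the functional calculus of \cite{Cha}, $P_h=H(\hat I)$ is $h$-admissible, with principal symbol $H(I)$.

The function $H$ is even in each $I_j$. So Poisson summation gives
\[
\Tr\big(e^{-itP_h/h}\Theta(P_h)\big)=(2h)^{-8}\sum_{\nu\in\mathbb Z^8}(-1)^{\nu_1+\dots+\nu_8}\int_{\R^8}e^{-\frac ih(tH+2\pi\langle\nu,I\rangle)}\Theta(H)\,dI .
\]
If $|t|\sup|\nabla H|\leq\pi$, the terms with $\nu\neq0$ add up to $\cO(h^\infty)$. It remains to show that the push-forward of $dI$ by $H$ has a smooth density near $0$. The term $\nu=0$ is then $\cO(h^\infty)$ for $t\in J$, provided $\Theta$ has small support.

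Away from the origin, $H$ is a submersion near $H^{-1}(0)$. So it suffices to push forward $\chi(u+v)\,dI$ by $R$, where $\chi\in C_0^\infty(]-1,1[)$ equals $1$ near $0$. In the variables $(u,v)$, the measure $dI$ becomes a multiple of $u^{5/2}v^{-1/2}du\,dv$. Both $R$ and $u+v$ are symmetric, so we may replace this measure by a multiple of $(u^3+v^3)(uv)^{-1/2}du\,dv$.

The map $(u,v)\mapsto\zeta=u-v+i\sqrt{uv}$ is a diffeomorphism from the open quadrant onto the upper half-plane. We have $\zeta^2=R+iW$ with $W$ real, and
\[
dR\,dW=4|\zeta|^2\,\frac{u+v}{2\sqrt{uv}}\,du\,dv=2\,\frac{u^3+v^3}{\sqrt{uv}}\,du\,dv .
\]
Thus our measure is a multiple of Lebesgue measure in the $(R,W)$-plane, which is covered once up to a half-line. Moreover,
\[
2(u+v)^2=5\sqrt{R^2+W^2}-3R .
\]
So $\chi(u+v)$ is a compactly supported function of $(R,W)$. It is smooth, because it is constant near the origin. The density we seek is a multiple of $\int\chi\,dW$, which is a smooth function of $R$. \qed

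\end{document}
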